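\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode}

\newcommand{\period}{\mathbf{Period}}
\algtext*{EndIf}
\algtext*{EndWhile}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof for the Decision Tree Complexity of String Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many characters of a text of length $n$ must be read to decide whether a known pattern occurs in it? He, Huang and Sun showed that for almost every pattern and all large $n$ the answer is $n-(n\bmod c)$, where $c$ is the greatest common divisor of the periods of the pattern. Their proof combines an algorithm designed for the purpose with a lower bound of Tuza.

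We give a short proof that uses no earlier result. The upper bound is an invariant of the Boyer--Moore algorithm with full memory, and the lower bound comes from an adversary with a single rule. The argument determines the complexity for every text length, small or large.
\end{abstract}

\section{Introduction}
In string matching we are given a pattern and a text, and we ask whether the pattern occurs in the text. The algorithm of Knuth, Morris and Pratt~\cite{KMP} answers in linear time, and that of Boyer and Moore~\cite{BM} often does so while skipping much of the text. It is natural to ask how much can be skipped in the worst case. If the pattern is known in advance and we pay only for the characters we read, this is a question about \emph{decision tree complexity}.

\subsection{Notations and Previous Work}
Fix an alphabet $\Sigma$ of size $\sigma\ge2$; the constants in $O(\cdot)$ depend only on $\sigma$. We write $s[i]$ for the $i$-th character of a string $s$, and $s[i..j]$ for $s[i]\cdots s[j]$. The pattern is always called $p$ and has length $m$. Let $D_p(n)$ be the least number of queries with which a deterministic algorithm can decide, for every text of length $n$, whether $p$ occurs in it. Clearly $D_p(n)=0$ for $n<m$, so we assume $n\ge m$.

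\begin{definition}[Periods]
An integer $k$ with $1\le k\le m$ is a \emph{period} of $p$ if $p[i]=p[i+k]$ whenever $1\le i\le m-k$. In particular $m$ is a period. The set of periods is denoted by $\period(p)$.
\end{definition}

Rivest~\cite{Rivest} proved that $D_p(n)\ge n-m+1$ for every pattern, and that $0^m$ attains this bound for infinitely many $n$. Tuza~\cite{Tuza} used an adversary to show that many patterns are \emph{evasive}, meaning that $D_p(n)=n$ for all large $n$. His lower bound has two hypotheses, which forbid approximate occurrences of $p$ strictly inside two overlapping copies of $p$, and strictly inside $pp$. He, Huang and Sun~\cite{HHS} found an algorithm that matches Tuza's bound, and they counted the patterns that violate either hypothesis. This gave their main theorem: with $c=\gcd(\period(p))$, all but an $O(m^5\sigma^{-m/2})$ fraction of the patterns of length $m$ satisfy $D_p(n)=n-(n\bmod c)$ for all sufficiently large $n$.

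\subsection{Our Contributions}
We give a simpler, self-contained proof of this theorem. The proof works with sums of periods rather than with their greatest common divisor, and so it applies to every $n$.

\begin{definition}
For an integer $a\ge0$, let $\phi(a)$ be the largest sum of periods of $p$ that does not exceed $a$. A period may be used repeatedly, and the empty sum is $0$.
\end{definition}

\begin{theorem}[Main]\label{thm:main}
For all but an $O(m^5\sigma^{-m/2})$ fraction of the patterns $p$ of length $m$,
\[
D_p(n)=m+\phi(n-m)\qquad\text{for every } n\ge m.
\]
For $n\ge m^2$ the right-hand side equals $n-(n\bmod c)$, where $c=\gcd(\period(p))$.
\end{theorem}

The formula $n-(n\bmod c)$ does need $n$ to be large, a condition that appears in the proof in~\cite{HHS} though not in the statement. For example, a non-constant pattern with $p[1]=p[m]$ has $c=1$, yet $D_p(m+1)\le m$ by Lemma~\ref{lem:upper} below.

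The algorithm we use is not new. It is the variant of Boyer--Moore that never forgets a character, proposed in~\cite{KMP} and studied in~\cite{BCG} as the \emph{Boyer--Moore automaton}. We analyze it with one invariant, which replaces the two-phase block algorithm of~\cite{HHS} and its correctness proof. As in~\cite{HHS}, the underlying observation is that a fully read overlap of two possible occurrences reveals a period.

For the lower bound we keep Tuza's plan, as presented in~\cite{HHS}: use an adversary, and exclude the patterns that nearly match a shift of themselves. The simplification is to let the adversary maintain a \emph{minimal cover} of the unread positions. It then treats overlapping and adjacent copies of $p$ alike, and all periods at once. We thus avoid Tuza's theorem, which~\cite{HHS} quotes in a strengthened form without proof, and we need one condition on $p$ and one count instead of two of each.

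\section{Upper Bounds}
For $0\le a\le n-m$, the \emph{window} $W_a$ is the set of positions $\{a+1,\dots,a+m\}$. It \emph{expects} the character $p[i]$ at position $a+i$, and it is \emph{live} as long as every character read in it is the expected one. By the definition of a period, for $1\le k\le m$ the windows $W_a$ and $W_{a+k}$ expect the same characters on their intersection if and only if $k$ is a period.

\begin{lemma}\label{lem:upper}
Every pattern satisfies $D_p(n)\le m+\phi(n-m)$ for all $n\ge m$.
\end{lemma}

This bound is a multiple of $c$ and is at most $n$, so it is at most $n-(n\bmod c)$.

\begin{figure}[h]
\centering
\fbox{\parbox{0.75\linewidth}{
\begin{algorithmic}[1]
\While{some window is live}
  \State $W\gets$ the leftmost live window
  \If{all of $W$ has been read} \Return \textit{true}
  \EndIf
  \State query the rightmost unread position of $W$
\EndWhile
\State \Return \textit{false}
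\end{algorithmic}}}
\caption{Boyer--Moore with full memory}
\label{fig:alg}
\end{figure}

\begin{proof}
The algorithm in Figure~\ref{fig:alg} is clearly correct. Its current window $W$ never moves left, so no position to the right of $W$ has been read. We claim that at all times
\begin{equation}\label{eq:inv}
\text{if $W_b$ is live, then at most $\phi(b)$ of the positions $1,\dots,b$ have been read.}
\end{equation}
This is true at the start. Suppose that the current window is $W_a$, that position $x$ is queried, and that $W_b$ is live afterwards. If $b<x$, the count for $W_b$ is unchanged. Otherwise $a<x\le b$, and we put $k=\min(b-a,m)$.

Then $k$ is a period. This is trivial if $k=m$. If $k<m$, then $W_a\cap W_b$ lies to the right of $x$, so it had been read completely before this query. Both windows were live at that time, so they expect the same characters there.

Every read position among $1,\dots,b$ is at most $\min(b,a+m)=a+k$. At most $\phi(a)$ of them are among $1,\dots,a$, by~\eqref{eq:inv} before the query. So their number is at most $\phi(a)+k$. This is a sum of periods not exceeding $b$, hence at most $\phi(b)$, and the claim follows.

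If the last query is made with current window $W_a$, then by~\eqref{eq:inv} the total number of queries is at most $\phi(a)+m\le\phi(n-m)+m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We first name the patterns that the lower bound will leave out.

\begin{definition}
The pattern $p$ is \emph{exceptional} if there are a period $k$ and an integer $i$ with $0<i<k$ such that the prefix $u=p[1..k]$ differs from its rotation $u[i+1..k]\,u[1..i]$ in at most four positions.
\end{definition}

\begin{lemma}\label{lem:lower}
If $p$ is not exceptional, then $D_p(n)\ge m+\phi(n-m)$ for all $n\ge m$.
\end{lemma}

\begin{lemma}\label{lem:count}
There are $O(m^5\sigma^{m/2})$ exceptional patterns of length $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:count}. For the second, let $n\ge m^2$, and let $y$ be the largest multiple of $c$ not exceeding $n-m$. As $c$ divides $m$, we have $y=n-(n\bmod c)-m\ge m^2-m$. Every sum of periods is a multiple of $c$, so it suffices to show that $y$ is a sum of periods.

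The periods generate the same subgroup of $\mathbb{Z}_m$ as $c$ does, so some sum of periods is congruent to $y$ modulo $m$. Take one with the fewest terms. Its partial sums, including the empty one, are distinct modulo $m$. Hence it has at most $m-1$ terms and is at most $m^2-m\le y$. Adding copies of the period $m$ gives $y$.
\end{proof}

\subsection{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $N=m+\phi(n-m)=m+k_1+\dots+k_r$, where each $k_j$ is a period. Appending characters other than $p[m]$ to a text creates no occurrence of $p$, so $D_p(n)\ge D_p(N)$. We show that on texts of length $N$ an adversary can force every position to be read.

\medskip\noindent\emph{The text.}
If $k$ is a period, then $p[1..k]\,p$ begins with $p$. Working from right to left, we see that in
\[
t=p[1..k_1]\,p[1..k_2]\cdots p[1..k_r]\,p
\]
each of the $r+1$ displayed factors starts an occurrence of $p$. The windows of these occurrences cover $\{1,\dots,N\}$. Choose a minimal subfamily that still covers it, and call its members the \emph{planted} windows.

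\medskip\noindent\emph{The adversary.}
The adversary keeps a family $\mathcal C$, which at first consists of all planted windows. An unread position is \emph{private} to $W\in\mathcal C$ if $W$ is the only member of $\mathcal C$ containing it. A query to an unread position $x$ is answered as follows.
\begin{quote}
If $x$ is the only private position of some $W\in\mathcal C$, then \emph{lie}: give a character other than $t[x]$, and remove $W$ from $\mathcal C$. Otherwise give $t[x]$.
\end{quote}
The following remains true throughout:
\begin{equation}\label{eq:cover}
\text{the members of $\mathcal C$ are live, they cover the unread positions, and each has a private position.}
\end{equation}
It holds at the start by minimality. A truthful answer keeps every member live and takes from none its last private position. A lie at $x$ affects only $W$, the one member containing $x$. The other unread positions of $W$ are not private, so they are still covered when $W$ is removed.

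Suppose that an algorithm halts while some position is unread. By~\eqref{eq:cover} there is a live window, so the answers are consistent with a text that contains $p$. Now let the adversary answer all remaining positions, in any order, and call the resulting text $s$. We show that $s$ does not contain $p$. The algorithm is then wrong on one of these two texts, which proves the lemma.

\medskip\noindent\emph{The text $s$ avoids $p$.}
At the end no position is unread, so $\mathcal C$ is empty by~\eqref{eq:cover}. Thus every planted window was removed by a lie inside it, and is not an occurrence of $p$ in $s$.

Next, every window $W$ contains at most four lies. Indeed, no position lies in three planted windows, since the middle one would be covered by the other two. A window that meets $W$ contains the first or the last position of $W$, so at most four planted windows meet $W$. Each lie in $W$ removes a different one of them.

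Finally, suppose that an unplanted window is an occurrence of $p$ in $s$. The first and last windows are planted, so this window is $W_{a+i}$, where $W_a$ and $W_{a+k}$ are consecutive planted windows and $0<i<k$. We have $k\le m$ because the planted windows leave no gap, and $k$ is a period because $W_a$ and $W_{a+k}$ are both occurrences in $t$. With $u=p[1..k]$ we have $t[a+1..a+2k]=uu$. So the first $k$ positions of $W_{a+i}$ spell $u[i+1..k]\,u[1..i]$ in $t$, while they spell $u$ in $s$. These two strings differ only at lies, hence in at most four positions. This makes $p$ exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $k$ and $i$. Since $k$ is a period, $p$ is determined by $u=p[1..k]$. Index $u$ by $\mathbb{Z}_k$, so that $u[x+i]\ne u[x]$ for at most four $x$. The permutation $x\mapsto x+i$ has no fixed point, so it has at most $k/2$ cycles. Fix a starting point on each cycle. By walking around the cycles, we recover $u$ from its characters at the starting points and the at most four pairs $(x,u[x+i])$ with $u[x+i]\ne u[x]$. This leaves at most $\sigma^{k/2}(m\sigma+1)^4$ choices for $u$. Summing over $i$ and $k$ gives at most
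\[
m\,(m\sigma+1)^4\sum_{k=1}^{m}\sigma^{k/2}=O(m^5\sigma^{m/2})
\]
exceptional patterns.
\end{proof}

\begin{remark}
The factor $m^5$ can be lowered to $m^2$. If $i\ne k/2$, there are at most $k/3$ cycles, so these cases contribute $O(m^5\sigma^{m/3})$ patterns in all. If $i=k/2$, the two halves of $u$ differ in at most two positions, and these cases contribute $\sum_{k\le m}O(m^2\sigma^{k/2})=O(m^2\sigma^{m/2})$. So Theorem~\ref{thm:main} holds with the fraction $O(m^2\sigma^{-m/2})$.
\end{remark}

\section{Conclusions}
We have reproved the theorem of He, Huang and Sun from two invariants and one count. The proof also shows that, for every pattern that is not exceptional, Boyer--Moore with full memory makes the optimal worst-case number of queries at every text length.

Some exceptions are unavoidable: for $m\ge2$ the pattern $0^m$ has $c=1$ and is not evasive~\cite{Rivest}. Other exceptional patterns, such as $10^k1$ with $k\ge1$, are shown to be evasive in~\cite{HHS} by an algebraic method. Our argument does not determine $D_p(n)$ for the exceptional patterns.

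\end{document}
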